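# Three-source sum-networks: a short proof using lines of imaginary slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Cai, Yuen and Feng characterized the solvable terminal-separable sum-networks with three sources and any number of terminals. We give a short, self-contained proof of their theorem. A linear code is represented by a drawing of lines through the corners of a triangle, and a terminal decodes exactly when its lines have no common point. Necessity then says that certain lines are forced to be parallel. For sufficiency we choose purely imaginary slopes in a quadratic field extension, so that one equation replaces the inductive general-position construction of the original proof. We also derive their linear-time criterion for three terminals.

## 1. Introduction

In a sum-network, each source holds a symbol of a finite field and each link carries one symbol. Every terminal must obtain the sum of the source symbols by linear network coding.

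**Known results.** Ramamoorthy [4] showed that, with two sources or two terminals, it suffices that every source reach every terminal. Shenvi and Dey [5] characterized solvability for three sources and three terminals. Rai and Dey [6] showed that general sum-networks encode arbitrary systems of integer polynomial equations.

For three sources and $n$ terminals, Song, Cai, Yuen and Feng [1, 2] gave a polynomial-time characterization for *terminal-separable* networks. This is their main theorem, Theorem 1 below. For three terminals they deduced Theorem 2 below, which improves the running time of the Shenvi–Dey test from $O(|E|^3)$ to $O(|E|)$. A later manuscript [3], of which I have seen only the abstract, announces the same results. I know of no proof simpler than that of [1, 2].

**What is new.** We prove both theorems in full, quoting no result beyond elementary linear algebra. There are two new ingredients.

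1. We replace coding vectors by their zero lines in the plane $X_1+X_2+X_3=1$. The classes of [1] become parallel classes, and its subclasses become single lines. Necessity, which in [1] rests on the three lemmas of Appendix B, becomes a short argument about parallel lines. The two levels of weak decentralized codes and the selection of independent triples are no longer needed.

2. We choose purely imaginary slopes. In [1, Appendix A], families of vectors with four general-position properties are built by an induction with several cases. Here no such construction is needed: any assignment of distinct imaginary slopes works, by equation (2) below.

The resulting code is explicit and has an explicit field size. The proof also applies to every acyclic graph with three sources, whether or not it comes from a region decomposition.

Several ideas are retained from [1] and proved here afresh: the reduction to the set $\Pi$, the use of one parameter per class, and the invariant called (P1) there, of which parallelism is the dual form. Treating coding vectors projectively goes back at least to Fragouli and Soljanin [7]. Equation (2) is a coordinate form of Ceva's theorem.

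Section 2 states the main theorem, and Section 3 is its entire proof. Section 4 treats three terminals. Section 5 gives the routine passage from networks to region graphs.

## 2. The theorem

Let $\Gamma$ be a finite directed acyclic graph with exactly three parentless vertices, the *sources* $S_1,S_2,S_3$, and with distinct *terminals* $T_1,\dots,T_n$. A *solution* over a field $F$ assigns to each vertex $v$ a linear form $f_v$ in $X_1,X_2,X_3$ such that:

- $f_{S_i}=X_i$;
- the form of each non-source lies in the span of its parents' forms;
- $f_{T_j}=\sigma:=X_1+X_2+X_3$ for every $j$.

The graph is *feasible* if it has a solution over some finite field. As in [1], we assume the obviously necessary condition that every source reaches every terminal. Every vertex reaches itself. Throughout, $\{i,k,l\}=\{1,2,3\}$.

The following definitions are those of [1], where $\Gamma$ is the basic region graph of a network.

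For a vertex set $\Theta$, let $\operatorname{reg}(\Theta)$ be the smallest set that contains $\Theta$ and contains every non-source all of whose parents it contains. If $\Theta$ consists of sources, induction in topological order shows that $\operatorname{reg}(\Theta)$ is the set of vertices reached by no source outside $\Theta$. Put
$$\Pi_i=\operatorname{reg}(S_k,S_l)=\{v: S_i\text{ does not reach }v\},\qquad \Pi=\Pi_1\cup\Pi_2\cup\Pi_3 .$$
Let $\Omega_j$ be the set of vertices outside $\Pi$ that reach $T_j$. Let $\Lambda_j$ be the set of vertices of $\Pi$ with a child in $\Omega_j$. The graph is *terminal-separable* if the sets $\Omega_j$ are pairwise disjoint.

Consider a partition of $\Pi$ into *classes*, with the three sources in different classes, and write $[v]$ for the class of $v$. A class $C$ with no source has three *subclasses*, namely $C\cap\Pi_1$, $C\cap\Pi_2$ and $C\cap\Pi_3$. The class $[S_i]$ has two subclasses,
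$$[S_i]\cap\Pi_i\qquad\text{and}\qquad N_i:=[S_i]\cap(\Pi_k\cup\Pi_l).$$
(In [1], $N_i$ is written $[S_i]_i$.) Two different classes $C,C'$ are *connected* if

- **(a)** some $\Lambda_j$ lies in the union of a subclass of $C$ and a subclass of $C'$, or
- **(b)** $\operatorname{reg}(C\cap\Pi_i)$ meets $\operatorname{reg}(C'\cap\Pi_i)$ for some $i$.

Start with the partition into singletons and repeatedly merge two connected classes. Stop when two sources share a class or no two classes are connected. Any outcome is called a *normal partition*. A partition is *compatible* if

- **(C1)** the three sources lie in different classes;
- **(C2)** no two classes are connected;
- **(C3)** $\Lambda_j\not\subseteq\Pi_i\cup N_k\cup N_l$ for all $i$ and $j$.

**Theorem 1** ([1, Section VI-B]). *Let $\Gamma$ be terminal-separable and let $\mathcal P$ be any normal partition. Then $\Gamma$ is feasible if and only if $\mathcal P$ is compatible. Terminal-separability can be tested, and $\Pi$ and the $\Lambda_j$ found, in polynomial time. Feasibility can then be decided in time polynomial in $|\Pi|$ and $n$.*

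We prove sufficiency in a sharper form: *every compatible partition with $K$ classes, normal or not, gives a solution over $\mathbb F_{r^2}$ for every odd prime power $r\ge K-2$.*

## 3. Proof of Theorem 1

### 3.1 Codes are drawings

Let $\mathbb A$ be the affine plane $\sigma=1$ in $F^3$. Call the unit vectors $A_1,A_2,A_3$ the *corners*. The *side* $\ell_i$ is the line through $A_k$ and $A_l$; its equation is $X_i=0$. Equal lines count as parallel.

A *drawing* assigns a line $L_v\subset\mathbb A$ to each $v\in\Pi$ so that

- **(D1)** $L_v$ passes through $A_i$ whenever $v\in\Pi_i$;
- **(D2)** if all parents of a non-source $v\in\Pi$ have the same line, then $v$ has that line;
- **(D3)** for each $j$, the lines $L_v$ with $v\in\Lambda_j$ have no common point.

Note that (D1) forces $L_{S_i}=\ell_i$.

**Lemma 1.** *A terminal-separable graph has a solution over $F$ if and only if it has a drawing over $F$.*

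*Proof.* The forms not involving $X_i$ make up a two-dimensional space $H_i$. Taking zero sets in $\mathbb A$ matches its nonzero elements, up to scalars, with the lines through $A_i$. Moreover,
$$\sigma\text{ is in the span of a set of forms}\iff\text{they have no common zero in }\mathbb A,\tag{1}$$
since both sides say that $\sigma$ vanishes on their common kernel in $F^3$.

Given a solution, go through the vertices in topological order and replace each zero form by the form of a parent. No span shrinks, so we obtain a solution with all forms nonzero. For $v\in\Pi_i$ we have $f_v\in H_i$; let $L_v$ be its zero line. Then (D1) and (D2) hold. All parents of vertices of $\Omega_j$ lie in $\Omega_j\cup\Lambda_j$, so $f_{T_j}=\sigma$ is in the span of the forms on $\Lambda_j$. Now (1) gives (D3).

Given a drawing, choose for each $v\in\Pi$ a form $f_v$ with zero line $L_v$, taking $f_{S_i}=X_i$. The parents of a non-source $v\in\Pi_i$ lie in $\Pi_i$. By (D2), either they all have the line $L_v$ or their forms span $H_i$. In both cases their span contains $f_v$.

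By (1), we can write $\sigma=\sum_{u\in\Lambda_j}c_uf_u$. Let each vertex of $\Lambda_j\cup\Omega_j$ other than $T_j$ choose one child in $\Omega_j$. The chosen arcs form a tree directed towards $T_j$. Adding up the terms $c_uf_u$ along this tree defines forms on $\Omega_j$ with $f_{T_j}=\sigma$. The sets $\Omega_j$ are disjoint, so this can be done for all $j$ at once. Any remaining vertex gets the form $0$. ∎

### 3.2 Necessity

Fix a drawing. We claim that, throughout the merging process, *the lines of each class are parallel*. This is true for singletons.

Suppose it holds at some stage. No two sides are parallel, so the sources lie in different classes. All vertices of a set $C\cap\Pi_i$ have the same line, since their lines are parallel and pass through $A_i$. In particular, all vertices of $N_i$ have the line $L_{S_i}=\ell_i$. Thus each subclass carries at most one line.

Now let $C$ and $C'$ be connected. In case (a), (D3) shows that the two subclasses carry two disjoint, hence parallel, lines. In case (b), (D2) shows that a common vertex has both the line of $C\cap\Pi_i$ and the line of $C'\cap\Pi_i$, so these lines coincide. Merging therefore preserves the claim.

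Consequently $\mathcal P$ satisfies (C1), and the stopping rule gives (C2). All lines on $\Pi_i\cup N_k\cup N_l$ pass through $A_i$, so (D3) gives (C3).

### 3.3 Sufficiency

Let $r$ be an odd prime power and $F=\mathbb F_{r^2}=\mathbb F_r(\iota)$, where $\iota^2$ is a non-square of $\mathbb F_r$. Call the elements of $\mathbb F_r$ *real* and those of $\iota\mathbb F_r$ *imaginary*. A product of two imaginary elements is real, the inverse of a nonzero imaginary element is imaginary, and only $0$ is both real and imaginary.

Use the coordinates $(x,y)=(X_1,X_2)$ on $\mathbb A$. The corners are $(1,0)$, $(0,1)$ and $(0,0)$, and the sides $\ell_1,\ell_2,\ell_3$ have slopes $\infty,0,-1$. Call a slope *admissible* if it is imaginary, $\infty$ or $-1$. There are $r+2$ admissible slopes. Call a line admissible if it passes through a corner and has an admissible slope.

**Lemma 2.** *Only a corner can lie on three distinct admissible lines.*

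*Proof.* Suppose that three such lines meet at a point $(x,y)$ that is not a corner. No two of them share a corner, so each contains exactly one corner and none is a side. Their equations are therefore
$$y=ax,\qquad y=1+bx,\qquad x=1+cy,$$
where $b$ and $c$ are imaginary, and $a$ is imaginary or $-1$. Substitution gives $(a-b)x=1=(1-ac)x$, so
$$a-b=1-ac\neq0.\tag{2}$$
If $a$ is imaginary, (2) equates an imaginary element with a nonzero real one. If $a=-1$, it gives $b+c=-2$, which does the same. Both are impossible. ∎

Take a compatible partition with at most $r+2$ classes. Give the classes distinct admissible slopes, with $[S_i]$ receiving the slope of $\ell_i$. Define:

> For $v\in\Pi_i$, let $L_v$ be the line through $A_i$ with the slope of $[v]$.

We show that this is a drawing. By (C2) and rule (b), every class $C$ satisfies
$$\operatorname{reg}(C\cap\Pi_i)\subseteq C.\tag{3}$$
In particular, a vertex of $\Pi_k\cap\Pi_l=\operatorname{reg}(S_i)$ lies in $[S_i]$, and both prescriptions give it the line $\ell_i$. So $L_v$ is well defined, and (D1) holds. Parents with the same line lie in the same class, so (3) gives (D2).

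Observe that *the vertices with a given line $L$ lie in a single subclass, which is $N_i$ if $L=\ell_i$.* Indeed, they lie in the class $C$ that has the slope of $L$. If $L=\ell_i$, then $C=[S_i]$, and they avoid $\Pi_i$ because $A_i\notin L$. If $L$ contains only one corner $A_i$, they lie in $C\cap\Pi_i$, which is contained in a subclass.

Suppose now that the lines on some $\Lambda_j$ have a common point. They cannot all pass through a corner $A_i$. For then each vertex of $\Lambda_j\setminus\Pi_i$ would have the line $\ell_k$ or $\ell_l$, giving $\Lambda_j\subseteq\Pi_i\cup N_k\cup N_l$, contrary to (C3). Hence there are at least two distinct lines, and by Lemma 2 exactly two. As they meet, their slopes differ. So $\Lambda_j$ lies in the union of two subclasses of different classes, contrary to (C2).

This proves (D3), and Lemma 1 gives a solution.

### 3.4 Running time

The sets $\Pi_i$, $\Omega_j$ and $\Lambda_j$ are found by $n+3$ graph searches, which also decide terminal-separability. There are fewer than $|\Pi|$ merges. Finding a merge, or testing compatibility, requires at most $3|\Pi|$ sets $\operatorname{reg}(C\cap\Pi_i)$, each computed by one pass through $\Pi$, and $O(n|\Pi|^2)$ comparisons of subsets of $\Pi$. This completes the proof of Theorem 1. ∎

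**Remark 1 (the code).** Up to scalars, the vertices of a class with finite slope $\lambda$ carry
$$(1+\lambda)X_2+\lambda X_3\ \text{ on }\Pi_1,\qquad (1+\lambda)X_1+X_3\ \text{ on }\Pi_2,\qquad X_2-\lambda X_1\ \text{ on }\Pi_3 .$$
The class $[S_1]$ carries $X_2+X_3$ on $\Pi_1$ and $X_1$ elsewhere.

**Remark 2 (odd characteristic is needed).** Let $v_i$ have parents $S_k,S_l$, let $T_i$ have parents $S_i,v_i$, and let $T_4$ have parents $v_1,v_2,v_3$. The first three terminals force $L_{v_i}$ to be the line $X_i=1$. These three lines are concurrent in $\mathbb A$ exactly in characteristic $2$. (Such dependence on the characteristic was studied in [6].) For the same reason, the general-position lemma of [1], stated for sufficiently large fields, requires odd characteristic. This does not affect the theorem of [1].

## 4. Three terminals

In this section every non-source has at least two parents, as in a basic region graph. Then $\operatorname{reg}(v)=\{v\}$ for every vertex $v$. Hence $\Pi$ is the disjoint union of the sources and the three sets $\Pi_i^\circ=\Pi_i\setminus\{S_k,S_l\}$.

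**Theorem 2** ([1, Section VI-C]). *Let $n\le3$. Then $\Gamma$ is infeasible if and only if it is terminal-separable, $n=3$, and, after renumbering sources and terminals, there are $v\in\Pi_1^\circ$ and $w\in\Pi_3^\circ$ with*
$$\Lambda_1=\{S_1,v\},\qquad \Lambda_2=\{v,w\},\qquad \Lambda_3\subseteq\operatorname{reg}(S_1,w)\cup\Pi_2.\tag{IR}$$

*Proof.* First let $\Gamma$ be terminal-separable. If (IR) holds, any drawing has $\ell_1\parallel L_v\parallel L_w$. Both $\ell_1$ and $L_w$ contain $A_3$, so $L_w=\ell_1$. Then all lines on $\Lambda_3$ pass through $A_2$, contrary to (D3).

Conversely, suppose that $\Gamma$ is infeasible, so that it has no drawing and no compatible partition. Since $S_i$ reaches $T_j$, no $\Lambda_j$ is contained in any $\Pi_i$.

Call two distinct vertices *akin* if they lie in a common $\Pi_i$. Let $H$ be the undirected graph on $\Pi$ whose edges are the two-element sets $\Lambda_j$. The ends of an edge are not akin. In particular, every neighbour of $S_i$ in $H$ lies in $\Pi_i^\circ$.

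A vertex of $\Pi_i^\circ$ has either a parent in $\Pi_i^\circ$ or two sources as parents. So (D2) holds on $\Pi_i^\circ$ whenever all of $\Pi_i^\circ$ is given the same line.

*Step 1: each $\Pi_i^\circ$ misses some $\Lambda_j$.* Otherwise, give $\Pi\setminus\Pi_i$ the side $\ell_i$, and give $\Pi_i^\circ$ the parallel line through $A_i$. A non-source outside $\Pi_i$ has a parent outside $\Pi_i$, so (D2) holds. Every $\Lambda_j$ carries both of these disjoint lines, so we have a drawing.

*Step 2: some path of length two in $H$ has akin ends.* Suppose that no component of $H$ contains two akin vertices. Then the components form a partition that satisfies (C1) and whose subclasses have at most one element. Rule (a) would require an edge between components, rule (b) cannot apply, and $N_i=\{S_i\}$. So this partition is compatible, a contradiction.

Now take a shortest path with akin ends. Its length is two or three. If it is three, its edges are all the sets $\Lambda_j$. Among three consecutive vertices no two are akin, so each lies in only one $\Pi_i$ and none is a source. Over $\mathbb F_3$, give each $\Pi_i^\circ$ the line of slope $1$ through $A_i$. These three lines are disjoint and each $\Lambda_j$ carries two of them. We again have a drawing, a contradiction.

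*Step 3: (IR) holds.* Renumber so that $\Lambda_1=\{u,v\}$ and $\Lambda_2=\{v,w\}$, with distinct $u,w\in\Pi_3$. Two sources have no common neighbour in $H$, so we may assume that $w\in\Pi_3^\circ$ and that either

- (i) $u\in\Pi_3^\circ$, or
- (ii) $u=S_1$ and $v\in\Pi_1^\circ$.

By Step 1, $n=3$, and $\Lambda_3$ misses $\Pi_3^\circ$ in case (i) and misses $\Pi_1^\circ$ in case (ii). Step 1 also shows that $\Lambda_3$ is not an edge at $v$: if $v\in\Pi_i^\circ\cup\{S_i\}$, then every edge at $v$ meets $\Pi_i^\circ$.

Put $U=\operatorname{reg}(u,w)\subseteq\{u\}\cup\Pi_3^\circ$. Form a partition with the class $U\cup\{v\}$, the class $\Lambda_3$ if it is an edge disjoint from $U$, and singletons otherwise. No vertex of $U$ is akin to $v$. Hence (C1) holds, and every subclass, as well as every set $C\cap\Pi_i$, either equals $U$ or has at most one element. In particular, rule (b) connects no classes. Since the partition is not compatible, there are two possibilities.

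- *Rule (a) applies to some $\Lambda_j$.* No subclass contains $\Lambda_j$, so it meets two classes. Thus $j=3$, and $\Lambda_3$ is not an edge disjoint from $U$. So $\Lambda_3$ meets $U$ and lies in $U\cup\{z\}$ for some $z\in\Lambda_3\setminus\Pi_3$. This excludes case (i). In case (ii) we have $z\notin\Pi_1^\circ$, so $z\in\Pi_2$.

- *(C3) fails.* The set $\Pi_i\cup N_k\cup N_l$ equals $\Pi_i$, except in case (ii) with $i=2$, when it equals $U\cup\Pi_2$. This set omits $v$, so the $\Lambda_j$ it contains is $\Lambda_3$.

Either way, (IR) holds.

Finally, suppose that $\Gamma$ is not terminal-separable, so some $t\notin\Pi$ reaches two terminals. Replace these two terminals by $t$. At most two terminals remain, so by induction on $n$ there is a solution for the new terminal set. Overwrite the form of every descendant of $t$ by $\sigma$. This gives a solution for the original terminals. ∎

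## 5. From networks to region graphs

For completeness we prove the reduction used in [1], which comes from [8].

Let $G=(V,E)$ be an acyclic sum-network in which each of the three sources reaches every terminal. Add a link entering each source and a link leaving each terminal, and delete all links not reachable from a source link. A linear solution of $G$ is a solution, in the sense of Section 2, of the graph whose vertices are the links, where the parents of a link are the links entering its tail.

Process the links in topological order. A non-source link whose parents all lie in one *region* joins that region. Every other link starts a new region, of which it is the *leader*. The *basic region graph* $\Gamma$ has the regions as vertices. The parents of a region are the regions containing parents of its leader, so every non-source has at least two. The terminals are the regions containing terminal links.

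A solution of $\Gamma$ gives a solution of $G$: each link carries the form of its region. Conversely, in a solution of $G$, every link carries a multiple of its leader's form, by induction. The leaders' forms, rescaled to $\sigma$ in the terminal regions, then solve $\Gamma$. So $G$ is solvable if and only if $\Gamma$ is feasible. As in [1], a terminal downstream of another may be dropped, by the overwriting argument that ends Section 4.

All links leaving a node of $G$ have the same parents, so we store the list of parent regions once per node. These lists have total length $O(|E|)$. With this representation, building $\Gamma$ takes $O(|E|)$ time, and so does each forward or backward pass through it.

For $n\le3$, a bounded number of passes finds all $\Pi_i$, $\Omega_j$ and $\Lambda_j$. For each of the at most $36$ numberings, $\Lambda_1$ and $\Lambda_2$ determine the candidates $v$ and $w$ in (IR), and one more pass finds $\operatorname{reg}(S_1,w)$. Hence Theorem 2 decides the solvability of a sum-network with three sources and three terminals in $O(|E|)$ time.
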